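# Exact Stability Threshold of a Higher-Derivative Scalar on Anti-de Sitter Black Holes in Hořava-Lifshitz Gravity with U(1) Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a scalar field becomes unstable on the static Anti-de Sitter black holes of Hořava-Lifshitz gravity with local $U(1)$ symmetry, keeping the fourth- and sixth-order terms of its action. Under an explicit condition on the couplings, the critical gauge coupling is given by a closed formula that does not depend on the temperature, the multipole, the horizon topology or the ordering of the derivatives. The formula extends to static black holes without symmetry. For a massless field in the infrared limit it gives $\rho_c=3/4$, which corrects the numerical values $0.802$ and $0.808$. Up to the threshold, the higher-order terms make the spectrum real and discrete, and every period increases with the coupling. Beyond it, the growth rates are unbounded.

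## I. INTRODUCTION

Hořava-Lifshitz (HL) gravity gains power-counting renormalizability by treating space and time differently [1]. A local $U(1)$ symmetry removes its scalar graviton and introduces a gauge field $A$ [2–4]. In flat space a scalar field of the theory has the dispersion relation

$$E^2=\mu^2+p^2+\sum_{n=2}^{z}b_n\,\epsilon^{2n-2}p^{2n},\qquad \epsilon=1/M_*,\tag{1.1}$$

where $M_*$ is the Lorentz-violating scale and renormalizability calls for $z\ge3$.

Lin, Qian and Pavan [5] studied this field on planar and spherical Anti-de Sitter (AdS) black holes at $\epsilon=0$. They found numerically that the coupling $\rho$ to the gauge field lengthens the quasinormal period. For $\mu=0$, unit horizon radius and the lowest multipole, they reported instability beyond $\rho_c=0.802$ (planar) and $0.808$ (spherical). They left the higher-order terms open.

For second-order equations, stability of Schwarzschild-AdS above the Breitenlohner-Freedman (BF) bound [6] is a theorem [7,8]. Less is known at higher order. Fourth-order terms change the fall-off of a scalar on a horizonless Lifshitz background [9], and Lifshitz scalars have been evolved numerically on asymptotically flat black holes with a universal horizon [10,11]. We know of no exact stability threshold for such a field on an AdS black hole. The higher-order terms cannot be treated as small, since they dominate at the horizon and do not decay at infinity.

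In this paper we prove that for $z=3$, in units of the AdS radius,

$$\boxed{\;\rho_c=\frac34+\frac{\mu^2}{3}+\frac{3}{16}\,b_2\epsilon^2+\frac{9}{64}\,b_3\epsilon^4\;}\tag{1.2}$$

For large $M_*$ the only hypothesis is that $b_3>0$ and $1+b_2q+b_3q^2>0$ for all $q\ge0$. For one class of orderings with nonnegative couplings, we obtain the threshold for every $z$, every $M_*$ and every horizon radius. The value (1.2) can be guessed from the fall-off at infinity. The work lies in showing that nothing in the bulk or at the horizon becomes unstable earlier.

Section II describes the backgrounds and Section III the scalar equation. Stability is proved in Section IV, the spectrum is studied in Section V, and instability is proved in Section VI. We conclude in Section VII. Black holes without symmetry are treated in the Appendix.

## II. STATIC SOLUTIONS IN HL THEORY

We use the backgrounds of Ref. [5]. The shift and the Newtonian prepotential vanish, $A=A_0N$ with constant $A_0$, and

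$$N^2=f=k+r^2-\frac{2M}{r},\qquad g=\frac{dr^2}{f}+r^2d\sigma^2,\qquad 2M=r_0^3+kr_0 .\tag{2.1}$$

For $k=1$, $d\sigma^2$ is the unit sphere. For $k=0$ it is a flat torus with arbitrary periods, on which no estimate below depends.

Let $x$ be the proper distance from the horizon $r=r_0$. Then $N=dr/dx$, and $N$ is comparable to $x$ near $x=0$. In an orthonormal frame with the radial direction first, $\nabla\nabla N$ has the diagonal entries $Nf_{rr}/2$, $Nf_r/2r$, $Nf_r/2r$. Hence

$$\nabla\nabla N=N\Big[g+\frac{M}{r^3}\,\mathrm{diag}(-2,1,1)\Big],\qquad \Delta N=3N.\tag{2.2}$$

With $dv$ the volume element of $g$, we write

$$\langle u,v\rangle=\int Nuv\,dv,\qquad \|u\|^2=\langle u,u\rangle,\qquad K[u]=\int\frac{u^2}{N}\,dv,\qquad P=-\Delta .\tag{2.3}$$

Unless stated otherwise, functions are real, smooth and compactly supported in $r>r_0$. Integrating $N\Delta(uv)$ by parts and using $\Delta N=3N$ gives

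$$\langle Pu,v\rangle+\langle u,Pv\rangle=2\int N\,\nabla u\cdot\nabla v\,dv-3\langle u,v\rangle .\tag{2.4}$$

## III. PERTURBATION EQUATION FOR THE SCALAR FIELD

The gauge field enters the scalar Lagrangian through $(A/N)(c_1\Psi\Delta\Psi+c_2|\nabla\Psi|^2)$ [3,5]. By (2.4), this term contributes

$$A_0\int N\Big[(c_2-c_1)|\nabla\Psi|^2+\tfrac32c_1\Psi^2\Big]dv .$$

It therefore changes only the infrared speed $c_s$ and the mass. We assume $c_s^2>0$, rescale $t$ and $\Psi$, and set $\mu^2=m^2/c_s^2$ and $\rho=A_0c_1/c_s^2$. This agrees with the definitions of Ref. [5].

At quadratic order about $\Psi=0$, the $z=3$ potential of Ref. [12] adds $(\Delta\Psi)^2$, $\Psi\Delta^2\Psi$ and $\Delta\Psi\,\Delta^2\Psi$. Because $N$ is not constant, $P$ is not symmetric for $\langle\cdot,\cdot\rangle$, and different orderings give different theories. We allow all of them:

$$S=\frac12\int dt\,\big(K[\partial_t\Psi]-Q[\Psi]\big),$$

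$$Q[u]=\int N|\nabla u|^2dv+(\mu^2-3\rho)\|u\|^2+\sum_{\substack{0\le i\le j\\ 2\le i+j\le z}}b_{ij}\,\epsilon^{2(i+j-1)}\langle P^iu,P^ju\rangle .\tag{3.1}$$

Terms such as $|\nabla\Delta\Psi|^2$ reduce to these by (2.4). The coefficients in (1.1) are $b_n=\sum_{i+j=n}b_{ij}$.

The field equation is $\partial_t^2\Psi+H\Psi=0$, where $H$ is the symmetric operator of $Q$ in $L^2(dv/N)$. It separates on the harmonics $\Theta$ of $d\sigma^2$, whose eigenvalues we denote by $\kappa\ge0$. At $\epsilon=0$, the substitution $\Psi=\Phi\Theta/r$ gives the radial equation of Ref. [5], whose potential simplifies to

$$V=f\Big(\mu^2-3\rho+\frac{\kappa}{r^2}+\frac{f_r}{r}\Big).\tag{3.2}$$

The infrared problem is thus a Klein-Gordon field of squared mass $\mu^2-3\rho$.

When $Q\ge0$ we take for $H$ the Friedrichs extension, whose form domain is the closure of the compactly supported functions. At $\epsilon=0$ this is the usual Dirichlet problem. For general $z$ we define

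$$\rho_c=\frac34+\frac{\mu^2}{3}+\frac13\sum_{n=2}^{z}b_n\,\epsilon^{2n-2}\Big(\frac34\Big)^{n},\tag{3.3}$$

which is (1.2) when $z=3$.

## IV. STABILITY AT SMALL $\rho$

Let $B=P-\tfrac34$, and introduce the symmetric bilinear forms

$$D(u,v)=\int N\Big(\nabla u\cdot\nabla v-\tfrac94uv\Big)dv,\qquad G(u,v)=\int\Big(\nabla\nabla N(\nabla u,\nabla v)-\tfrac94Nuv\Big)dv.\tag{4.1}$$

We write $D[u]=D(u,u)$, and similarly for $G$. The first lemma allows us to express every ordering with $z\le3$ through these two forms.

**Lemma 1.** For all $u,v$,

$$\langle Bu,v\rangle+\langle u,Bv\rangle=2D(u,v),\tag{4.2}$$

$$\langle B^2u,v\rangle-2\langle Bu,Bv\rangle+\langle u,B^2v\rangle=-4G(u,v).\tag{4.3}$$

*Proof.* Equation (4.2) is a rearrangement of (2.4). The left side of (4.3) is symmetric in $u,v$, and is unchanged when a constant is added to $B$. We may therefore put $v=u$ and replace $B$ by $P$. Integration by parts gives

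$$\langle u,\Delta^2u\rangle-\|\Delta u\|^2=\int(2\nabla N\cdot\nabla u+3Nu)\,\Delta u\,dv,$$

$$\int(\nabla N\cdot\nabla u)\,\Delta u\,dv=-\int\nabla\nabla N(\nabla u,\nabla u)\,dv+\frac32\int N|\nabla u|^2dv .$$

By (2.4), $\langle u,\Delta u\rangle=-\int N|\nabla u|^2dv+\frac32\|u\|^2$. Combining the three equations yields $\langle u,\Delta^2u\rangle-\|\Delta u\|^2=-2G[u]$. ∎

The inequality $D\ge0$ is the Hardy inequality of Holzegel [7]. We need its remainder in order to control $G$.

**Lemma 2.** Put $y=r^3-r_0^3$ and $J=yu_r/r+\frac32ru$, and let $\nabla_\perp$ be the angular gradient. Then

$$D[u]\ge\int J^2\,dr\,d\sigma+\int N\Big[\frac{r_0^3}{r^3}u_x^2+|\nabla_\perp u|^2\Big]dv,\tag{4.4}$$

$$D[u]\ge\frac98\int N\,\frac{r_0^3}{r^3}\,u^2\,dv,\tag{4.5}$$

$$|G(u,v)|\le\gamma\sqrt{D[u]D[v]},\qquad \gamma=2+\frac{k}{r_0^2}.\tag{4.6}$$

*Proof.* We have $N\,dv=r^2dr\,d\sigma$ and $u_x^2=fu_r^2$. The cross term $3yuu_r$ in $J^2$ integrates to $-\frac92\int r^2u^2dr$, so

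$$\int\Big(r^2fu_r^2-\tfrac94r^2u^2\Big)dr=\int\Big[J^2+\Big(r^2f-\frac{y^2}{r^2}\Big)u_r^2\Big]dr .$$

Since $r^2f=ry+kr(r-r_0)$,

$$r^2f-\frac{y^2}{r^2}=\frac{r_0^3y}{r^2}+kr(r-r_0)\ge\frac{r_0^3}{r^3}\,r^2f .$$

This proves (4.4).

Next, $\frac94r^2u^2\le2J^2+2y^2u_r^2/r^2\le2J^2+2r^2fu_r^2$. Multiplying by $r_0^3/r^3\le1$ and using (4.4) gives (4.5).

Finally, (2.2) and (4.4) give

$$|G[u]-D[u]|=\Big|\int N\frac{M}{r^3}\big(|\nabla_\perp u|^2-2u_x^2\big)dv\Big|\le\frac{2M}{r_0^3}D[u].$$

Thus $|G[u]|\le\gamma D[u]$, and (4.6) follows by polarization. ∎

For $z=3$, define

$$d=b_2+\tfrac94b_3\epsilon^2,\qquad e=b_{11}-b_{02}+\tfrac34\epsilon^2(b_{12}-3b_{03}),\qquad d_\pm=\max(\pm d,0),$$

$$\alpha=1+\tfrac32b_2\epsilon^2+\tfrac{27}{16}b_3\epsilon^4-\gamma\epsilon^2(|e|+d_+),\qquad \beta=\tfrac12d_-+2\gamma\epsilon^2|b_{03}|.\tag{4.7}$$

We call the couplings *admissible* if one of the following holds.

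* **(A)** The order $z$ and the scale $\epsilon\ge0$ are arbitrary, only terms with $j-i\le1$ occur, and all $b_{ij}\ge0$.
* **(B)** $z=3$, $\epsilon>0$, the orderings and signs are arbitrary, and $b_3>0$, $\alpha>0$, $\beta^2<\alpha b_3$.

As $\gamma\epsilon^2\to0$, condition (B) becomes $b_3>0$ and $b_2>-2\sqrt{b_3}$, which is positivity of $1+b_2q+b_3q^2$ on $q\ge0$. So (B) holds for every $z=3$ theory with a positive squared phase velocity, once $1/M_*$ is small compared with the curvature radii of the background.

**Theorem 1.** For admissible couplings there are constants $c>0$ and $c_\epsilon\ge0$ such that

$$Q[u]\ge3(\rho_c-\rho)\|u\|^2+c\,D[u]+c_\epsilon\|Bu\|^2.\tag{4.8}$$

One has $c_\epsilon>0$ whenever a higher-order term is present. Consequently, for $\rho\le\rho_c$ the conserved energy is positive and no multipole has a growing mode.

*Proof.* By (3.3), $Q[u]=3(\rho_c-\rho)\|u\|^2+\mathcal R$, where

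$$\mathcal R=D[u]+\sum b_{ij}\,\epsilon^{2(i+j-1)}T_{ij},\qquad T_{ij}=\langle P^iu,P^ju\rangle-\big(\tfrac34\big)^{i+j}\|u\|^2 .$$

*Case (A).* We iterate the first-order inequality, as is done for higher-order Poincaré inequalities on hyperbolic space [13]. For any $w$, (4.2) gives

$$\langle w,Pw\rangle-\tfrac34\|w\|^2=D[w]\ge0,\qquad \|Pw\|^2-\tfrac34\langle w,Pw\rangle=\|Bw\|^2+\tfrac34D[w]\ge0 .$$

Taking $w=P^iu$ shows that each member of the sequence $T_{11},T_{12},T_{22},T_{23},\dots$ is at least $\frac34$ of the preceding one. Since $T_{11}=\|Bu\|^2+\frac32D[u]$, we get $T_{ij}\ge(\frac34)^{i+j-2}\|Bu\|^2$. This proves (4.8) with $c=1$.

*Case (B).* Set

$$X=D[u],\quad Y=D(u,Bu),\quad Z=D[Bu],\quad G_0=G[u],\quad G_1=G(u,Bu).$$

Lemma 1 gives

$$\langle u,Bu\rangle=X,\qquad \|Bu\|^2=Y+G_0,\qquad \langle u,B^2u\rangle=Y-G_0,$$

$$\langle Bu,B^2u\rangle=Z,\qquad \langle u,B^3u\rangle=Z-4G_1 .\tag{4.9}$$

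Expanding $P=B+\frac34$, we find

$$\begin{aligned}
T_{11}&=\tfrac32X+Y+G_0, & T_{12}&=\tfrac{27}{16}X+\tfrac94Y+Z+\tfrac34G_0,\\
T_{02}&=\tfrac32X+Y-G_0, & T_{03}&=\tfrac{27}{16}X+\tfrac94Y+Z-\tfrac94G_0-4G_1 .
\end{aligned}$$

Therefore

$$\mathcal R=\Big(1+\tfrac32b_2\epsilon^2+\tfrac{27}{16}b_3\epsilon^4\Big)X+\epsilon^2d\,Y+\epsilon^4b_3Z+\epsilon^2e\,G_0-4\epsilon^4b_{03}G_1.\tag{4.10}$$

Lemma 2 gives $|G_0|\le\gamma X$ and $|G_1|\le\gamma\sqrt{XZ}$. Positivity of $D$ gives $|Y|\le\sqrt{XZ}$, which we use when $d<0$. Equation (4.9) gives $Y\ge-G_0\ge-\gamma X$, which we use when $d\ge0$. Hence

$$\mathcal R\ge\alpha X-2\beta\epsilon^2\sqrt{XZ}+b_3\epsilon^4Z .\tag{4.11}$$

By (B), the right side is at least a positive multiple of $X+\epsilon^4Z$. Since $\|Bu\|^2\le\sqrt{XZ}+\gamma X$, this proves (4.8).

For $\rho\le\rho_c$ we therefore have $H\ge0$, and the conserved quantity $K[\partial_t\Psi]+Q[\Psi]$ bounds $D[\Psi]$ for all time. ∎

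For fixed couplings with $b_3>0$ and $b_2>-2\sqrt{b_3}$, (4.11) also shows that $c$ can be chosen independently of small $\epsilon$.

## V. NORMAL MODES AND TEMPORAL EVOLUTION

Semiclassical state counting [14] and a fourth-order toy model of echoes [15] suggest that dispersion in the static frame makes a horizon reflect waves. For the present theory this follows from (4.8).

**Theorem 2.** Suppose that the couplings are admissible, that a higher-order term is present, and that $\rho\le\rho_c$.

1. $H$ has compact resolvent. The field is a superposition of undamped modes with frequencies $0<\omega_1\le\omega_2\le\dots\to\infty$.
2. Every $\omega_n$ is strictly decreasing in $\rho$.
3. In each multipole, every other self-adjoint boundary condition also gives a discrete spectrum.

*Proof.* Let $u=\phi(x)\Theta$ with $\Theta$ normalized, and put $X=D[u]$ and $\mathcal E=X+\|Bu\|^2$. Below, $C$ is independent of the multipole. By (4.4) and (4.5), $X$ controls the $H^1$ norm of $u$ on compact subsets of the exterior, and it controls $\int_0^1x\phi^2dx$.

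*Estimate at infinity.* Since $J=(\sqrt y/r)\,\partial_r(\sqrt y\,u)$, the Cauchy-Schwarz inequality and (4.4) give

$$\Big|\sqrt y\,\phi\,\big|_{r_1}^{r}\Big|^2\le\frac X3\ln\frac{y(r)}{y(r_1)} .$$

Taking $r_1=r_0+2$, we obtain

$$\phi^2\le CX\,r^{-3}\ln r\qquad(r\ge r_1).\tag{5.1}$$

*Estimate at the horizon.* Write $Bu=(B_0\phi+\kappa\phi/r^2)\Theta$, with $B_0\phi=-r^{-2}(r^2\phi_x)_x-\frac34\phi$. Integration by parts gives

$$\langle B_0\phi,\phi/r^2\rangle=\int N\Big[\phi_x^2+\Big(\frac{5M}{r^3}-\frac{k}{r^2}-\frac14\Big)\phi^2\Big]dx .$$

Also $\kappa\int N\phi^2dx\le X$ by (4.4). Expanding $\|Bu\|^2$ therefore gives $\|B_0\phi\|^2\le C\mathcal E$.

It follows that $\psi=r^2\phi_x$ satisfies $\int_0^1x\psi_x^2\,dx+\int_{1/2}^1\psi^2dx\le C\mathcal E$. By Cauchy-Schwarz, $\psi^2\le C\mathcal E|\ln x|$ for $x\le\frac12$. Integrating from $\phi(0)=0$ gives

$$\phi^2\le C\mathcal E\,x^2|\ln x|\qquad(x\le\tfrac12).\tag{5.2}$$

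*Conclusion.* By (4.8), $\mathcal E$ is bounded by a multiple of $Q[u]$. Summing (5.1) and (5.2) over multipoles, the regions $x<\delta$ and $r>1/\delta$ together contribute to $K[u]$ at most a multiple of $\delta^2|\ln\delta|\,Q[u]$. On the remaining compact region, Rellich's theorem applies. Thus $Q$ dominates a positive multiple of $K$, and its form domain embeds compactly in $L^2(dv/N)$. This proves statement 1.

Raising $\rho$ to $\rho'\le\rho_c$ subtracts $3(\rho'-\rho)\|u\|^2$ from $Q$. On the span of the first $n$ eigenfunctions, this strictly lowers the maximum of $Q/K$. The min-max principle gives statement 2.

The radial operator is an ordinary differential operator, so its deficiency indices are finite. The resolvents of its self-adjoint extensions differ by operators of finite rank, which gives statement 3. ∎

Statement 2 is a counterpart, for every mode of the higher-order theory, of the lengthening of the period seen in Ref. [5]. The damping found there is recovered only as $M_*\to\infty$.

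**Proposition.** Fix $\rho<\frac34+\frac{\mu^2}3$. Fix couplings of type (A), or $z=3$ couplings with $b_3>0$ and $b_2>-2\sqrt{b_3}$. For fixed initial data in $L^2(dv/N)$, the solution converges in that space to the infrared solution as $\epsilon\to0$, uniformly on bounded time intervals.

*Proof.* Indicate $\epsilon$ by a subscript, and let $(\cdot,\cdot)$ be the complex inner product of $L^2(dv/N)$. For small $\epsilon$, (4.8) gives $Q_\epsilon\ge c'Q_0$ with $c'>0$ fixed.

Let $u_\epsilon=(H_\epsilon-i)^{-1}F$. Then $K[u_\epsilon]\le K[F]$ and $Q_\epsilon[u_\epsilon]=\mathrm{Re}(F,u_\epsilon)\le K[F]$. So $u_\epsilon$ is bounded in the form domain of $H_0$. Since $H_\epsilon\chi\to H_0\chi$ for every test function $\chi$, each weak limit equals $(H_0-i)^{-1}F$.

The identity $K[u_\epsilon]=|\mathrm{Im}(F,u_\epsilon)|$ turns weak convergence into norm convergence. Strong resolvent convergence implies strong convergence of $\cos(t\sqrt{H_\epsilon})$ and $\sin(t\sqrt{H_\epsilon})/\sqrt{H_\epsilon}$, locally uniformly in $t$ [16]. ∎

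The infrared ringdown is therefore a transient. At any finite $M_*$ the solution is almost periodic and does not decay.

## VI. INSTABILITY AT LARGE $\rho$

The converse of Theorem 1 needs no condition on the couplings.

**Theorem 3.** If $\rho>\rho_c$, then $\inf Q[u]/K[u]=-\infty$ in every multipole. For every self-adjoint boundary condition and every $\Gamma>0$, some solution grows at least as fast as $\cosh\Gamma t$.

*Proof.* At large $x$, both $r$ and $N$ equal $e^x$ times smooth positive functions of $e^{-x}$. In a fixed multipole, $\Delta=\partial_x^2+2\partial_x$ up to terms whose coefficients are $O(e^{-x})$ with all derivatives. The measure $N\,dv$ is a constant multiple of $e^{3x}(1+O(e^{-x}))\,dx\,d\sigma$.

Fix a nonzero $\chi\in C_c^\infty(-1,1)$ and set

$$u=e^{-3x/2}\,\chi\Big(\frac{x-s}{\ell}\Big)\Theta .\tag{6.1}$$

After the factor $e^{-3x/2}$ is removed, $\partial_x$ acts as $\partial_x-\frac32$, and $P$ acts as $\frac34+\partial_x-\partial_x^2$ up to $O(e^{-x})$. Each derivative falling on $\chi$ costs a factor $1/\ell$. Hence

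$$\lim_{s\to\infty}\frac{Q[u]}{\|u\|^2}=3(\rho_c-\rho)+O(1/\ell).\tag{6.2}$$

Fix $\ell$ so large that this limit is negative. Since $K[u]\le C_\ell\,e^{-2s}\|u\|^2$, the ratio $Q[u]/K[u]$ tends to $-\infty$ as $s\to\infty$.

These functions belong to the domain of every self-adjoint extension of $H$, so each extension has spectrum below $-\Gamma^2$. Initial data in that spectral subspace, with zero velocity, grow as claimed. ∎

Theorems 1 and 3 show that (3.3) is the exact threshold for admissible couplings, and that the threshold itself is stable.

The requirement on the dispersion relation cannot be dropped. Suppose $1+b_2q+b_3q^2<0$ for some $q>0$, and take $u=\chi(x)\cos(\sqrt q\,x/\epsilon)\Theta$ with $\chi$ supported in $x>0$. As $\epsilon\to0$,

$$\epsilon^2Q[u]/\|u\|^2\to q(1+b_2q+b_3q^2)<0 .$$

The field is then unstable at any fixed $\rho$ once $M_*$ is large enough.

For $\epsilon=\mu=0$ we obtain $\rho_c=3/4$, which is the BF bound for (3.2). The range between $3/4$ and the values $0.802$ and $0.808$ of Ref. [5] is therefore unstable. Moreover, the finite growth rates tabulated there for $\rho\ge0.85$ cannot be the largest ones.

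The discrepancy has a natural explanation. If $u$ vanishes beyond a large radius $r_w$, then (4.5) and (5.1) give $\|u\|^2\le C\,D[u]\ln^2r_w$. A radial cutoff thus raises the apparent threshold by at least $1/(3C\ln^2r_w)$, which tends to zero very slowly. Finite resolution near the AdS boundary plausibly acts as such a cutoff, although we have not repeated the numerical calculation.

## VII. CONCLUSION

We have replaced two numerical thresholds of the infrared theory by an exact formula for the scalar theory with its higher-order terms. The threshold depends on those terms only through the flat-space dispersion relation. On the stable side the spectrum is real and discrete, and the periods increase with $\rho$. On the unstable side the growth rates have no upper bound.

Three restrictions should be kept in mind.

* As in Ref. [5], the background solves the gravitational equations without their higher-order terms. We have also omitted direct couplings of the scalar to the curvature and to $\nabla\ln N$.
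* We use the static foliation of those solutions. Foliations that extend to a universal horizon pose a different problem.
* Stability is proved for the Friedrichs boundary condition, whereas instability holds for all self-adjoint conditions. An absorbing condition at the horizon would be additional physical input.

## APPENDIX: BLACK HOLES WITHOUT SYMMETRY

With vanishing extrinsic curvature and prepotential, and the parameter choices of Ref. [5], the infrared gravitational action reduces to $\int(N-A)(R-2\Lambda)\,dv\,dt$. Every static Einstein vacuum with $A=A_0N$ is therefore a background of the theory. Black holes of this kind without spatial symmetry exist [17].

Consider such a black hole with $\Lambda=-3$ and a compact, connected, nondegenerate horizon. It satisfies $\Delta N=3N$. For the appropriate period of $\tau$, the metric $\bar g=N^2d\tau^2+g$ is smooth and complete, with $\mathrm{Ric}(\bar g)=-3\bar g$.

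**Theorem 4.** Suppose that $\bar g$ is smoothly conformally compact and that its conformal infinity contains a metric of positive scalar curvature. Then Theorems 1 and 3 hold, without the decomposition into multipoles, with the same $\rho_c$ and with a finite $\gamma$ depending on the background.

*Proof.* We use the following result of Lee [18, Secs. 4 and 5]. Under these hypotheses there is a smooth $U>0$, comparable to the inverse of a boundary defining function, such that

$$\bar\Delta U=4U,\qquad U^2-|\nabla U|^2\ge c_0>0 .\tag{A.1}$$

In particular, $U$ is bounded below. The function $\varphi=U^{-3/2}$ obeys

$$-\bar\Delta\varphi-\tfrac94\varphi=\tfrac{15}{4}\big(1-|\nabla U|^2/U^2\big)\varphi .$$

Regard $u$ as a $\tau$-independent function. Writing $u=\varphi w$ and integrating by parts gives

$$\int\Big(|\nabla u|^2-\tfrac94u^2\Big)d\bar v\ge\int\Big(\varphi^2|\nabla w|^2+\tfrac{15}{4}c_0U^{-2}u^2\Big)d\bar v.\tag{A.2}$$

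The left side is $D[u]$ times the period of $\tau$, so $D\ge0$. Since $|\nabla u|\le\varphi|\nabla w|+\frac32|u|$, (A.2) also bounds $\int U^{-2}|\nabla u|^2d\bar v$ by a multiple of $D[u]$.

The components of $N^{-1}\nabla\nabla N-g$ are, up to sign, components of the Weyl tensor of $\bar g$. By conformal invariance, this tensor has norm $O(U^{-2})$. Hence $|G[u]-D[u]|\le C\,D[u]$, which gives (4.6) with $\gamma=1+C$. The proof of Theorem 1 used only $\Delta N=3N$, $D\ge0$ and (4.6), so it carries over.

Near infinity, a $\tau$-invariant geodesic defining function $e^{-x}$ gives $N=e^xn$ and $g=dx^2+e^{2x}h$, with $n$ and $h$ smooth in $e^{-x}$. The proof of Theorem 3 then applies to (6.1) with $\Theta=1$. ∎

## References

[1] P. Hořava, Phys. Rev. D **79**, 084008 (2009).

[2] P. Hořava and C. M. Melby-Thompson, Phys. Rev. D **82**, 064027 (2010).

[3] A. M. da Silva, Class. Quantum Grav. **28**, 055011 (2011).

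[4] T. Zhu, F.-W. Shu, Q. Wu and A. Wang, arXiv:1110.5106.

[5] K. Lin, W.-L. Qian and A. B. Pavan, arXiv:1609.05963.

[6] P. Breitenlohner and D. Z. Freedman, Ann. Phys. **144**, 249 (1982).

[7] G. Holzegel, arXiv:0902.0973.

[8] G. Holzegel and C. M. Warnick, arXiv:1209.3308.

[9] X. Wang, J. Yang, M. Tian, A. Wang, Y. Deng and G. Cleaver, arXiv:1407.1194.

[10] N. Oshita, N. Afshordi and S. Mukohyama, arXiv:2102.01741.

[11] M. E. Rubio *et al.*, arXiv:2307.13041.

[12] A. Borzou, K. Lin and A. Wang, arXiv:1103.4366.

[13] See, for example, E. Berchio, D. Ganguly and G. Grillo, arXiv:1507.02550; C. Farkas, S. Kajántó and A. Kristály, arXiv:2307.02911.

[14] D. Chang, C.-S. Chu and F.-L. Lin, arXiv:hep-th/0306055.

[15] N. Oshita and N. Afshordi, arXiv:1807.10287.

[16] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Sec. VIII.7.

[17] M. T. Anderson, P. T. Chruściel and E. Delay, arXiv:gr-qc/0401081.

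[18] J. M. Lee, Comm. Anal. Geom. **3**, 253 (1995).
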